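\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\CC}{\mathcal C}
\newcommand{\Ko}{\mathcal K_o}

\begin{document}

\title[Many solutions to the $L_p$ chord Minkowski problem]
{Many solutions to the $L_p$ chord Minkowski problem for super-critical exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Li and Li proved that the $L_p$ chord Minkowski problem in $\R^n$ with a positive $C^{1,1}$ density has a smooth solution if $p<-n-q+1$ and $3<q<n+1$. We prove that it has at least $c|p|^{(n-1)/2}$ pairwise non-congruent smooth solutions, and that this holds for all $q\ge1$. No symmetry of the density is assumed. The case $q=1$ is the $L_p$ Minkowski problem, for which this order of growth is optimal in the plane. The proof is an exact finite-dimensional reduction, based on a transport inequality, which produces solutions with a prescribed number of almost flat faces.
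\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a convex body in $\R^n$, $n\ge2$. For $q>0$ its chord integral is
\[
I_q(K)=\int|K\cap\ell|^q\,d\ell ,
\]
where $d\ell$ is the invariant measure on affine lines, normalized so that $I_1$ is the volume. Lutwak, Xi, Yang and Zhang \cite{LXYZ} showed that the first variation of $I_q$ is the chord measure
\[
F_q(K,\eta)=\frac{2q}{\omega_n}\int_{\nu_K^{-1}(\eta)}\widetilde V_{q-1}(K,z)\,d\mathcal H^{n-1}(z),\qquad \eta\subset\Sp^{n-1}.
\]
Here $\omega_n$ is the volume of the unit ball $B^n$, $\nu_K$ is the Gauss map, and $\widetilde V_{q-1}(K,z)$ is the dual quermassintegral with respect to $z$, recalled in Section 2. Let $\Ko$ be the space of convex bodies with the origin in the interior. For $K\in\Ko$ with support function $h_K$, the $L_p$ chord measure is $F_{p,q}(K,\cdot)=h_K^{1-p}F_q(K,\cdot)$.

The $L_p$ chord Minkowski problem is to find the bodies with a given $L_p$ chord measure. If that measure has a density $f$, one has to solve
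\begin{equation}\label{MA}
\det(\nabla^2h+hI)=\frac{\omega_n}{2q}\,\frac{h^{p-1}f}{\widetilde V_{q-1}([h],\overline\nabla h)}\quad\text{on }\Sp^{n-1},
\end{equation}
where $[h]$ is the Wulff shape of $h$ and $\overline\nabla h=\nabla h+hx$. For $p<0$ the constant factor can be removed by a dilation. For $q=1$ this is the $L_p$ Minkowski problem.

Existence results for $p\ge0$ are in \cite{LXYZ,XYZZ,GXZ}, and for $-n<p<0$ in \cite{Li1,HHLW}. For $q=1$, Guang, Li and Wang \cite{GLW} found a solution for all $p<-n$ by a topological method. Chen, Li and Li \cite[Theorem 1.1]{CLL} simplified that method and extended it to \eqref{MA}. They obtained a uniformly convex $C^{3,\alpha}$ solution when $p<-n-q+1$, $3<q<n+1$, and $f$ is positive and $C^{1,1}$.

The results we know on further solutions concern special data. Li \cite{Li2} constructed, for $p<0$ and $2<q<n+1$, a density for which \eqref{MA} has two solutions. For $q=1$, He, Li and Wang \cite{HLW} constructed densities with many solutions. Feng, Hu and Shan \cite{FHS} showed that a residual set of even measures has infinitely many solutions, and they counted the solutions for even discrete measures as $p\to-\infty$. For $q=1$ and constant $f$, Andrews \cite{And} classified the planar solutions, and non-round solutions in higher dimensions appear in \cite{DLL,AR}. Du, Wang and Zhu \cite{DWZ} studied their polytopal limits as $p\to-\infty$.

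We show that the solution of \cite{CLL} is one of many, for every density.

\begin{theorem}\label{A}
Let $n\ge2$ and $q\ge1$, and let $f\ge1/\Lambda$ and $\|f\|_{C^{1,1}(\Sp^{n-1})}\le\Lambda$. There is $c=c(n,q,\Lambda)>0$ such that, for every $p<-n-q+1$, equation \eqref{MA} has at least
\[
\max\big\{1,\;c\,|p|^{\frac{n-1}2}\big\}
\]
positive, uniformly convex solutions whose bodies are pairwise non-congruent. They belong to $C^{3,\alpha}$ for all $\alpha\in(0,1)$.
\end{theorem}

This contains \cite[Theorem 1.1]{CLL}. We know of no earlier bound of this order for general $f$ and $n\ge3$, even when $q=1$.

For $n=2$ and $q=1$ the exponent cannot be increased. Indeed, let $f$ be constant and $p<-2$. By \cite{And}, the solutions are, up to rotation, the circle and one curve with $k$-fold symmetry for each integer $3\le k<\sqrt{2-p}$. The same count holds for $n=2$ and $q=3$, since $\widetilde V_2(K,z)$ is then the area of $K$. For $n\ge3$ we prove no upper bound, and the true number may be larger.

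The solutions are distinguished by the number of their almost flat faces.

\begin{theorem}\label{B}
Let $n,q,f$ be as in Theorem \ref{A}. There are positive constants $N_0,c_0,C$, depending only on $n,q,\Lambda$, with the following property. Let $p<0$, let $N$ be an integer with
\[
N_0\le N\le c_0|p|^{\frac{n-1}2},
\]
and put $r=N^{-1/(n-1)}$. Then there are a positive, uniformly convex solution $h_K$ of \eqref{MA}, of class $C^{3,\alpha}$ for all $\alpha\in(0,1)$, and points $x_1,\dots,x_N\in\Sp^{n-1}$ such that:
\begin{enumerate}
\item[(i)] the $x_i$ are at least $r/C$ apart, and every point of $\Sp^{n-1}$ is within $Cr$ of one of them;
\item[(ii)] for each $i$, the part of $\partial K$ whose normal is within $|p|^{-1/2}$ of $x_i$ has area between $1/(CN)$ and $C/N$;
\item[(iii)] on the rest of $\partial K$ the Gauss curvature is at least $\exp(r|p|^{1/2}/C)$.
\end{enumerate}
\end{theorem}

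Let us describe the idea. Solutions of \eqref{MA} are critical points of
\begin{equation}\label{J}
\J(K)=I_q(K)-\frac1p\int_{\Sp^{n-1}}h_K^pf\,d\sigma .
\end{equation}
For very negative $p$ the second term acts like the constraint $K\supset B^n$. One therefore expects a saddle point near a circumscribed polytope which minimizes $I_q$ among those with $N$ facets. The levels for consecutive $N$ should differ by about $N^{-(n+1)/(n-1)}$, while the second term of $\J$ has size $1/|p|$. So a comparison with the limit $p=-\infty$ is too coarse for most of the range in Theorem \ref{B}.

We use an exact reduction instead. We modify $\J$ so that the barycenter of $h^pf$ in each of $N$ small caps is pinned and its mass there is penalized. We maximize the modified functional over $K$, and then minimize over the positions and the masses. The main step is to show that the maximizer is unique, under conditions that are uniform in $N$. This rests on a transport inequality of Cordero-Erausquin \cite{CE}; the underlying displacement convexity is the one used by Santambrogio \cite{San} for moment measures. Uniqueness allows us to differentiate in the parameters, and it turns out that the modification disappears at the minimum.

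Section 2 collects the tools. Section 3 introduces the modified functional and proves a priori estimates for its maximizers. In Section 4 we prove uniqueness and show that the maximizer solves the equation. The two theorems are proved in Section 5.

\section{Preliminaries}

We write $m=n-1$ and $\Sp=\Sp^{n-1}$. The spherical measure is $\sigma$, the geodesic distance is $\dist$, and $B(x,s)\subset\Sp$ is the closed cap with center $x$ and radius $s$. Always $q\ge1$ and $p<0$.

For $K\in\Ko$ with radial function $\rho_K$, put $\phi_K=\log h_K$ and $w_K=\log\rho_K$. Then
\begin{equation}\label{dual}
w_K(u)+\log(u\cdot y)\le\phi_K(y)\qquad(u,y\in\Sp,\ u\cdot y>0),
\end{equation}
with equality exactly when $y$ is an outer normal at $\rho_K(u)u$. For almost every $u$ there is just one such $y$, denoted by $\alpha_K(u)$. If $h_K$ is differentiable at $y$, there is just one such $u$, denoted by $\alpha^*_K(y)$.

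Let $U_K=\frac{2q}{\omega_n}\widetilde V_{q-1}(K,\cdot)$. For $q=1$ we have $U_K=1$ almost everywhere on $\partial K$. For $q>1$,
\[
U_K(z)=\frac{2q(q-1)}{n\omega_n}\int_K|z-z'|^{q-1-n}dz',\qquad I_q(K)=\frac12\int_KU_K ;
\]
see \cite{LXYZ}. Define two measures on $\Sp$ by
\[
dM_K(u)=U_K(\rho_K(u)u)\rho_K(u)^n\,d\sigma(u),\qquad G_K=h_KF_q(K,\cdot).
\]
In polar coordinates one sees that $G_K$ is the push-forward of $M_K$ by $\alpha_K$. In particular, if $G_K\ll\sigma$, then for almost every $u$ the function $h_K$ is differentiable at $\alpha_K(u)$ and $\alpha_K^*(\alpha_K(u))=u$. The weak form of \eqref{MA} is
\begin{equation}\label{weak}
G_K=h_K^pf\sigma .
\end{equation}
The measure $G_K$ is weakly continuous in $K\in\Ko$ \cite[Theorem 2.2]{XYZZ}. By the variational formula \cite[Theorem 5.5]{LXYZ}, for $g\in C(\Sp)$,
\begin{equation}\label{var}
\frac d{ds}I_q(K^s)=\int g\,dG_{K^s},\qquad K^s=[h_Ke^{sg}].
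\end{equation}
Note that $K^0=K$ and $h_{K^s}\le h_Ke^{sg}$.

\begin{lemma}\label{chord}
Let $K$ and $K'$ lie between $\frac12B^n$ and $2B^n$. Then $C^{-1}\sigma\le M_K\le C\sigma$ and
\begin{equation}\label{semi}
I_q(K')-I_q(K)\le\int(w_{K'}-w_K)\,dM_K+C\int(w_{K'}-w_K)^2d\sigma,
\end{equation}
where $C=C(n,q)$. If $K'\subset K$, then
\begin{equation}\label{vol}
C^{-1}\Vol(K\setminus K')\le I_q(K)-I_q(K')\le C\Vol(K\setminus K').
\end{equation}
\end{lemma}

\begin{proof}
For $q=1$ everything follows from $I_1(K)=\frac1n\int e^{nw_K}d\sigma$. Let $q>1$. On $2B^n$ the potentials $U_K,U_{K'}$ lie between two positive constants. This gives the bounds for $M_K$. It also gives \eqref{vol}, because $I_q(K)-I_q(K')=\frac12\int_{K\setminus K'}(U_K+U_{K'})$ when $K'\subset K$.

Next, $I_q(K)=\iint\Psi_{uv}(w_K(u),w_K(v))\,d\sigma(u)d\sigma(v)$, where
\[
\Psi_{uv}(a,b)=\frac{q(q-1)}{n\omega_n}\int_{-\infty}^a\int_{-\infty}^be^{n(s+t)}|e^su-e^tv|^{q-1-n}\,dt\,ds .
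\]
Let $d=n+q-1$ and $u\ne v$. As a function of $(e^{da},e^{db})$, $\Psi_{uv}$ is homogeneous of degree one and has a nonnegative mixed derivative. By Euler's relation it is concave in these variables. Integrating the tangent plane inequality in $u$ and $v$, we obtain
\[
I_q(K')-I_q(K)\le\frac1d\int\big(e^{d(w_{K'}-w_K)}-1\big)\,dM_K,
\]
which implies \eqref{semi}.
\end{proof}

\begin{lemma}\label{reg}
If $f\in C^{1,1}$ is positive and $K\in\Ko$ satisfies \eqref{weak}, then $h_K$ is a uniformly convex solution of \eqref{MA}, and $h_K\in C^{3,\alpha}$ for all $\alpha\in(0,1)$.
\end{lemma}

\begin{proof}
The surface area measure of $K$ has a density between two positive constants. By Caffarelli's theorems \cite{C1,C3}, $K$ is strictly convex with $C^1$ boundary and $h_K\in C^{1,\gamma}$ for some $\gamma>0$. The Riesz potential $U_K$ is H\"older continuous, hence so is the density. By \cite{C2}, $h_K\in C^{2,\gamma}$ for some $\gamma\in(0,1)$, and $\nabla^2h_K+h_KI>0$. Thus $w=w_K\in C^{2,\gamma}$.

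We claim that $u\mapsto U_K(\rho_K(u)u)$ is $C^{1,\gamma}$; compare \cite{HHL}. We may assume $q>1$. Fix $u_0\in\Sp$ and write $u=Ou_0$ with $O\in SO(n)$. Up to a constant factor, the function equals
\[
\rho_K(u)^{q-1}\int\chi\big(v,w(Ov)-w(Ou_0)\big)d\sigma(v),\quad
\chi(v,a)=\int_0^{e^a}|u_0-tv|^{q-1-n}t^{n-1}dt .
\]
For bounded $a$ and $j=1,2$ we have $|\partial_a^j\chi|\le C(1+|v-u_0|^{q-n-j})$. The $C^{1,\gamma}$ norm of $O\mapsto w(Ov)-w(Ou_0)$ is at most $C|v-u_0|$. So the $O$-gradient of the integrand has $C^\gamma$ norm at most $C(1+|v-u_0|^{q-n})$, which is integrable. This proves the claim.

Schauder theory now gives $h_K\in C^{3,\gamma}$. We can therefore repeat the argument with any $\gamma\in(0,1)$.
\end{proof}

The next lemma is a form of the transport inequality with remainder in \cite{CE}. We include the proof because our measures live on a ball.

\begin{lemma}\label{transport}
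Let $\nu_j=e^{-V_j}d\xi$, $j=0,1$, be probability measures with the same barycenter on a closed ball of radius $\varrho$ in $\R^m$. Suppose that $V_0,V_1$ are Lipschitz and that $V_0$ differs from a convex function by at most $C_0$. Then there is a $C^1$ map $T(\xi)=\xi+\vartheta(\xi)$ of the ball to itself which pushes $\nu_0$ to $\nu_1$ and satisfies
\[
\int\Big[V_1\circ T-V_0-\nabla V_0\cdot\vartheta+\frac c{\varrho^2}|\vartheta|^2\Big]d\nu_0\le0,\qquad c=c(m,C_0)>0 .
\]
\end{lemma}

\begin{proof}
Let $T$ be the Brenier map. The densities are positive and H\"older continuous on a ball, so $T$ is $C^1$ up to the boundary \cite{C4}. Since $DT$ is symmetric and positive definite,
\[
V_1\circ T-V_0=\log\det DT\le\dv\vartheta-c\min\{|D\vartheta|,|D\vartheta|^2\}.
\]
On the boundary, the outer normal component of $\vartheta$ is nonpositive. Hence $\int\dv\vartheta\,d\nu_0\le\int\nabla V_0\cdot\vartheta\,d\nu_0$. It remains to show that
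\begin{equation}\label{cheeger}
\int|\vartheta|^2d\nu_0\le C\varrho^2\int\min\{|D\vartheta|,|D\vartheta|^2\}\,d\nu_0 .
\end{equation}

A log-concave probability measure on the ball satisfies Cheeger's inequality $\min_{a\in\R}\int|\chi-a|\le C\varrho\int|\nabla\chi|$; see \cite{Bob}. So does $\nu_0$, with a constant depending on $C_0$. Let $g$ be a component of $\vartheta$ minus its median. Then $|g|\le4\varrho$, and $\chi=g|g|$ has median zero. Therefore
\[
\int g^2d\nu_0\le C\varrho\int|g||\nabla g|\,d\nu_0\le\frac12\int g^2d\nu_0+C\varrho^2\int\min\{|\nabla g|,|\nabla g|^2\}\,d\nu_0 .
\]
As $\int\vartheta\,d\nu_0=0$, the $L^2$ norm of that component is at most the $L^2$ norm of $g$. This proves \eqref{cheeger}.
\end{proof}

We also need a Sobolev inequality for the difference of two convex functions. Related $L^2$ estimates appear in \cite{DM}. Throughout the paper, $k=n/m>1$.

\begin{lemma}\label{sobolev}
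Let $a,b$ be convex functions with Lipschitz constant at most $A\ell$ on a cube $Q\subset\R^m$ of side $\ell$. Put $\psi=a-b$, $\bar\psi=\fint_Q\psi$ and
\[
\mathsf D(\zeta)=\sup_{\zeta'\in Q}\big[b(\zeta)+\nabla a(\zeta)\cdot(\zeta'-\zeta)-b(\zeta')\big].
\]
Then $\big(\fint_Q|\psi-\bar\psi|^{2k}\big)^{1/k}\le C(m)A\ell^2\fint_Q\mathsf D$.
\end{lemma}

\begin{proof}
First let $Q=[0,\ell]$. Then
\[
\mathsf D(\zeta)=\int_\zeta^\ell(a'(\zeta)-b'(t))_+dt+\int_0^\zeta(b'(t)-a'(\zeta))_+dt .
\]
Let $\beta(s)=|\{a'<s\}|-|\{b'<s\}|$, which vanishes for $|s|>A\ell$. Since $a'$ and $b'$ are monotone, Fubini's theorem gives $\int_Q\mathsf D=\frac12\int\beta^2$ and $\int_Q|a'-b'|=\int|\beta|$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{line}
(\osc_Q\psi)^2\le4A\ell^2\fint_Q\mathsf D .
\end{equation}
This settles $m=1$.

For $m\ge2$, \eqref{line} holds on almost every segment parallel to an axis, because restriction to a segment can only decrease $\mathsf D$. Put $S=A\ell^2\fint_Q\mathsf D$. The tensorization of variance gives $\fint_Q(\psi-\bar\psi)^2\le CS$. Let $g_j$ be the maximum of $(\psi-\bar\psi)^2$ along the segments in the $j$-th direction. Using \eqref{line} again, we get $\fint g_j\le CS$. By the Loomis--Whitney inequality,
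\[
\fint_Q|\psi-\bar\psi|^{\frac{2m}{m-1}}\le\fint_Q\prod_jg_j^{\frac1{m-1}}\le(CS)^{\frac m{m-1}} .
\]
The lemma follows, since $k\le m/(m-1)$.
\end{proof}

\section{A priori estimates for a modified functional}

In Sections 3 and 4, $f$ is as in Theorem \ref{A}, and
\[
\eps=|p|^{-1/2},\qquad r=N^{-1/m},\qquad\lambda=r/\eps,\qquad\tau=(3m+4)\eps^2\log\lambda .
\]
We use two constants: $L=L(n,q)\ge2$, fixed in Lemma \ref{net}, and $\theta=\theta(n,\Lambda)\in(0,1)$, fixed in Step 1 of Proposition \ref{unique}. Neither choice depends on the other. We always assume
\begin{equation}\label{range}
r\le r_0,\qquad\lambda\ge\lambda_0,
\end{equation}
where $r_0$ is small and $\lambda_0$ is large in terms of $n,q,\Lambda,L,\theta$. Thus $\eps^2\ll\tau\ll\eps r\ll r^2$. Positive constants $c,C$ depend only on $n,q,\Lambda,L,\theta$, and never on $p$ or $N$.

We work in the compact class
\[
\CC=\{K\in\Ko:\ e^{-\eps r}B^n\subset K\subset e^{L^2r^2}B^n\}.
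\]
Since $\cos s\le e^{-s^2/2}$ on $[0,\pi/2]$,
\begin{equation}\label{local}
|z|\le e^{L^2r^2},\quad z\cdot y\ge e^{-\eps r}\quad\Longrightarrow\quad\dist(z/|z|,y)\le2Lr .
\end{equation}
In particular, $\dist(u,\alpha_K(u))\le2Lr$ for $K\in\CC$, and $\phi_K$ and $w_K$ are $3Lr$-Lipschitz.

For $x\in\Sp$ we use the chart $y_x(\xi)=(x+\xi)/|x+\xi|$, $\xi\in x^\perp$, with inverse $\xi_x$. Put $\varrho=\theta\eps$ and $\Delta_x=y_x(\{|\xi|\le\varrho\})$, and define
\[
Z(K,x)=\min_{b\in x^\perp}\int_{\Delta_x}e^{b\cdot\xi_x}h_K^pf\,d\sigma .
\]
The integral is strictly convex and coercive in $b$. So the minimizer $b=b(K,x)$ is unique and continuous, and first derivatives of $Z$ can be computed with $b$ frozen. The probability measure
\[
\nu_{K,x}=Z(K,x)^{-1}e^{b\cdot\xi_x}h_K^pf\,\sigma|_{\Delta_x}
\]
satisfies $\int\xi_x\,d\nu_{K,x}=0$.

\begin{lemma}\label{Z}
Let $K\in\CC$. In the chart $y_x$, the density of $\nu_{K,x}$ is within a factor $C(n,\Lambda)$ of a log-concave function. Moreover,
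\[
\lambda^{-3m}r^mh_K(x)^p\le Z(K,x)\le r^mh_K(x)^p .
\]
\end{lemma}

\begin{proof}
For $|\xi|\le\varrho$, the function $\phi_K(y_x(\xi))-\phi_K(x)$ differs from the convex function $h_K(x+\xi)/h_K(x)-1$ by at most an absolute constant times $\varrho^2$. As $|p|\varrho^2\le1$, the first claim follows.

Let $h_K(x)(x+a)$, $a\in x^\perp$, be a point of $K$ with normal $x$. Then $|a|\le1$ and $\phi_K(y_x(\xi))\ge\phi_K(x)+a\cdot\xi-2|\xi|^2$. Taking $b=|p|a$ gives $Z\le C\eps^mh_K(x)^p$, hence the upper bound.

On the ball $|\xi|\le\eps/(L\lambda)$ we have $h_K^p\ge e^{-3}h_K(x)^p$, and $e^{b\cdot\xi}\ge1$ on half of that ball. So $Z\ge c\lambda^{-2m}r^mh_K(x)^p$, which gives the lower bound.
\end{proof}

Let $X=(x_1,\dots,x_N)\in\Sp\times\dots\times\Sp$ and $t\in[r^m/\lambda,\lambda r^m]^N$. Put $\Omega_X=\Sp\setminus\bigcup_i\Delta_{x_i}$ and
\begin{equation}\label{F}
\F(K,X,t)=I_q(K)+\eps^2\int_{\Omega_X}\min\{h_K^p,1\}f\,d\sigma+\eps^2\sum_{i=1}^N\Big(2t_i-\frac{t_i^2}{Z(K,x_i)}\Big).
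\end{equation}
We call the second term the \emph{tail}, and $\pi_i(K)=\eps^2t_i^2/Z(K,x_i)$ the $i$-th \emph{penalty}. The function
\[
R(X,t)=\max_{K\in\CC}\F(K,X,t)
\]
is continuous on a compact set, so it attains its minimum.

Competitors will be built by two operations.

\emph{Cutting.} Replace $K\in\CC$ by $K\cap H_x\in\CC$, where $H_x=\{z:z\cdot x\le e^{-\tau}\}$. This does not decrease the tail and does not increase any penalty. By Lemma \ref{Z},
\begin{equation}\label{pen}
\pi_i(K)\le\eps^2r^m\ \text{ if }K\subset H_{x_i},\qquad\pi_i(K)\ge\lambda^3r^{m+2}\ \text{ if }\phi_K(x_i)\ge\tau .
\end{equation}
By \eqref{local}, the part removed lies in the cone over $B(x,2Lr)$. So \eqref{vol} gives
\begin{equation}\label{cut}
I_q(K)-I_q(K\cap H_x)\le C(n,q)(Lr)^m(\phi_K(x)+\tau)_+ .
\end{equation}

\emph{Enlarging.} Replace $K$ by $\conv(K\cup E)\in\CC$, where $E\subset e^{L^2r^2}B^n$ is compact and lies in the cone over a cap $B(y,2Lr)$. By \eqref{local}, the support function changes only in $B(y,4Lr)$. So the tail decreases by at most $C\eps^2r^m$.

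\begin{lemma}\label{height}
For any $(X,t)$, every maximizer $K$ of $\F(\cdot,X,t)$ satisfies $\phi_K(x_i)\le\tau$ for all $i$.
\end{lemma}

\begin{proof}
Otherwise cut $K$ by $H_{x_i}$. By \eqref{pen} and \eqref{cut}, $\F$ increases by at least $\lambda^3r^{m+2}-\eps^2r^m-Cr^{m+2}>0$.
\end{proof}

From now on $(X,t)$ is a fixed minimum point of $R$, and a \emph{maximizer} is a maximizer of $\F(\cdot,X,t)$ in $\CC$. The next proof moves a point from a crowded place into a hole, as in the theory of optimal quantization \cite{Gru}.

\begin{lemma}\label{net}
If $L=L(n,q)$ is large enough, there is $\kappa=\kappa(n,q)\in(0,1)$ such that $\dist(x_i,x_j)\ge\kappa r$ for $i\ne j$, and $\dist(y,X)\le Lr/2$ for all $y\in\Sp$.
\end{lemma}

\begin{proof}
In this proof $c$ and $C$ depend only on $n$ and $q$. Let $\delta=\dist(x_1,x_2)$ be the smallest mutual distance, and let $\ell=\min\{Lr/2,\max_y\dist(y,X)\}$. Comparing areas gives $\delta\le Cr$ and $\ell\ge cr$.

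Choose $x'$ with $\dist(x',X)\ge\ell$. Put $X'=(x',x_2,\dots,x_N)$, and let $K'$ maximize $\F(\cdot,X',t)$. By Lemma \ref{height}, $\phi_{K'}(x')\le\tau$ and $\phi_{K'}(x_1)\le\tau+3Lr\delta$. Let
\[
K''=\conv\big(K'\cup\{e^{\ell^2/8}u:u\in B(x',\ell/4)\}\big).
\]
On $B(x',\ell/4)$ we have $w_{K''}\ge\ell^2/8$, while $w_{K'}\le\ell^2/16$ by \eqref{dual}. Hence $I_q(K'')\ge I_q(K')+c\ell^{m+2}$.

Each $\Delta_{x_i}$ is at distance at least $2\ell/3$ from $B(x',\ell/4)$, and $e^{\ell^2/8}\cos(2\ell/3)<e^{-\eps r}$. So $h_{K''}=h_{K'}$ on $\Delta_{x_i}$ for all $i\ge1$.

Now put $K=K''\cap H_{x_1}$. Replacing $X'$ by $X$ changes the tail by $O(\eps^{m+2})$. By \eqref{pen} and \eqref{cut},
\[
\F(K,X,t)\ge R(X',t)+c\ell^{m+2}-C(Lr)^{m+1}\delta-C'\tau r^m,
\]
where $C'$ may also depend on $L$ and $\Lambda$. But $\F(K,X,t)\le R(X,t)\le R(X',t)$. Since $\tau\ll r^2$ and $\ell\ge cr$, we conclude that
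\[
\ell^{m+2}\le C(Lr)^{m+1}\delta .
\]
As $\delta\le Cr$, this forces $\ell<Lr/2$ when $L$ is large. We fix such an $L$. Then $\ell\ge cr$ gives $\delta\ge\kappa r$.
\end{proof}

In particular, the caps $\Delta_{x_i}$ are disjoint. Consider the polytope
\[
P=\{z:z\cdot x_i\le1\text{ for all }i\}.
\]
We have $w_P(u)=-\log\cos\dist(u,X)\in[0,L^2r^2/4]$, so $P\in\CC$.

\begin{lemma}\label{shape}
Let $\eta=1/(2n)$. Every maximizer $K$ satisfies
\begin{equation}\label{close}
(1-\eta)\phi_P-C\tau\le\phi_K\le\phi_P+\tau .
\end{equation}
It lies in the interior of $\CC$, and
\begin{equation}\label{decay}
h_K^p\le\lambda^C\ \text{ on }\Sp,\qquad h_K^p\le e^{-c\lambda}\ \text{ on }\overline{\Omega_X}.
\end{equation}
\end{lemma}

\begin{proof}
The upper bound in \eqref{close} follows from Lemma \ref{height}. Fix $y\in\Sp$ and let $\delta=\dist(y,X)$. We claim that there is a set $\Gamma\subset\Sp$ with
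\begin{equation}\label{Gamma}
\sigma(\Gamma)\ge cr^m,\qquad w_P(u)+\log(u\cdot y)\ge cr\delta\quad\text{for }u\in\Gamma .
\end{equation}
If $\delta\ge\kappa r/16$, take $\Gamma=B(y,\delta/4)$, on which $\dist(u,X)\ge3\delta/4$. Otherwise write $y=x_i\cos\delta+v\sin\delta$ with a unit vector $v\perp x_i$, and take
\[
\Gamma=\{y_{x_i}(\xi):|\xi|\le\kappa r/2,\ \xi\cdot v\ge\kappa r/4\}.
\]
There $\rho_P(u)\,u\cdot y=\cos\delta+(\xi\cdot v)\sin\delta\ge1+\kappa r\delta/8$. This proves the claim.

Since $\phi_P$ vanishes on $X$ and is $3Lr$-Lipschitz, \eqref{Gamma} gives
\begin{equation}\label{Pcap}
cr\delta\le\phi_P(y)\le Cr\delta,\qquad\Vol(P_y)\ge cr^m\phi_P(y),
\end{equation}
where $P_y=\{z\in P:z\cdot y\ge1\}$.

Let $E=\{z\in e^{-\tau}P:z\cdot y\ge h_K(y)\}$. By \eqref{local} it lies in the cone over $B(y,2Lr)$. Enlarge $K$ by $E$. The logarithm of the new support function is still at most $\tau$ on $X$. Then cut by $H_{x_i}$ for all $x_i\in B(y,5Lr)$. By Lemma \ref{net} there are at most $C$ such points, and the penalties of the other points do not increase. By \eqref{vol}, \eqref{pen} and \eqref{cut}, $\F$ increases by at least $c\Vol(E)-C\tau r^m$. Hence
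\begin{equation}\label{E}
\Vol(E)\le C\tau r^m .
\end{equation}

By \eqref{Gamma}, $\Vol(E)\ge cr^m(-\tau-\phi_K(y))$. So $\phi_K(y)\ge-C\tau$. Suppose now that $\phi_K(y)<(1-\eta)\phi_P(y)-\tau$. Then $e^\tau h_K(y)\le(1-\eta)h_P(y)+\eta$. Thus $e^\tau E$ contains $(1-\eta)z+\eta P_y$, where $z\in P$ has normal $y$. By \eqref{Pcap} and \eqref{E}, $\phi_P(y)\le C\tau$. So the lower bound in \eqref{close} holds in this case too.

Finally, \eqref{close} gives $-\eps r<\phi_K<L^2r^2$ and the first bound in \eqref{decay}. On $\overline{\Omega_X}$ we have $\delta\ge\varrho/2$, hence $\phi_K\ge c\eps r$ by \eqref{close} and \eqref{Pcap}. This is the second bound.
\end{proof}

\begin{lemma}\label{EL}
Every maximizer $K$ satisfies
\begin{equation}\label{euler}
G_K=\sum_i\mu_i\,\nu_{K,x_i}+h_K^pf\,\sigma|_{\Omega_X},\qquad\mu_i=\frac{t_i^2}{Z(K,x_i)} .
\end{equation}
Moreover, $cr^m\le\mu_i\le Cr^m$.
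\end{lemma}

\begin{proof}
Let $g\in C(\Sp)$. For small $|s|$ we have $K^s=[h_Ke^{sg}]\in\CC$. In the last two terms of $\F(K^s,X,t)$, replace $h_{K^s}$ by $h_Ke^{sg}$. This can only lower the value, and it changes nothing at $s=0$. So the resulting function of $s$ is maximal at $s=0$. By \eqref{decay}, the truncation in the tail is inactive. Differentiating and using \eqref{var}, we get \eqref{euler}.

Next, $\mu_i=G_K(\Delta_{x_i})\le M_K(B(x_i,3Lr))\le Cr^m$. For $u\in B(x_i,\kappa r/4)$ we have $w_K(u)\le\tau-\log\cos(\kappa r/4)$. As $\phi_K\ge-\eps r$, the equality case of \eqref{dual} gives $\dist(u,\alpha_K(u))\le\kappa r/3$. The cap $B(x_i,2\kappa r/3)$ meets no $\Delta_{x_j}$ with $j\ne i$. Therefore
\[
cr^m\le G_K\big(B(x_i,2\kappa r/3)\big)\le\mu_i+Ce^{-c\lambda}r^m .\qedhere
\]
\end{proof}

\section{Properties of the maximizer}

\begin{proposition}\label{unique}
If $\theta=\theta(n,\Lambda)$ is small enough, the maximizer is unique.
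\end{proposition}

\begin{proof}
Let $K_0$ and $K_1$ be maximizers. We write $h_j,\phi_j,w_j,\alpha_j,\alpha_j^*,M_j$ for the objects attached to $K_j$. The numbers $\mu_i$ are those of $K_0$. By \eqref{euler}, $G_{K_j}\ll\sigma$. Put $\psi=w_1-w_0$. For almost every $u$, with $y=\alpha_0(u)$, define
\[
D(u)=\sup_{v\in B(u,1/4)}\Big[w_1(v)-w_1(u)+\log\frac{v\cdot y}{u\cdot y}-|v-u|^2\Big]\ge0 .
\]
By \eqref{dual},
\begin{equation}\label{gap}
\psi(u)+D(u)\le(\phi_1-\phi_0)(\alpha_0(u)).
\end{equation}
In particular $|\psi|+D\le Cr^2$. Let $A_i=\alpha_0^{-1}(\Delta_{x_i})\subset B(x_i,3Lr)$, so that $M_0(A_i)=\mu_i$, and put
\[
s_i=\frac1{\mu_i}\int_{A_i}(\psi+D)\,dM_0 .
\]

\medskip\noindent
{\bf Step 1}: $\eps^2\log\big(Z(K_0,x_i)/Z(K_1,x_i)\big)\ge s_i$.

The constants in this step depend only on $n$ and $\Lambda$. We work in the chart at $x=x_i$, and write $Z_j=Z(K_j,x)$ and $\nu_j=\nu_{K_j,x}=e^{-V_j}d\xi$. Then
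\[
V_j=\eps^{-2}\phi_j-W-b(K_j,x)\cdot\xi+\log Z_j,\qquad W=\log f-\tfrac n2\log(1+|\xi|^2),
\]
and $\|W\|_{C^{1,1}}\le C$. By Lemma \ref{Z}, we may apply Lemma \ref{transport}. The terms containing $b(K_j,x)$ drop out, because $\int T\,d\nu_0=0$. We obtain
\begin{equation}\label{step1}
\eps^2\log\frac{Z_0}{Z_1}\ge\int\big[\phi_1\circ T-\phi_0-\nabla\phi_0\cdot\vartheta+(c\theta^{-2}-C)|\vartheta|^2\big]d\nu_0 .
\end{equation}

Put $l_v(\xi)=\log(v\cdot y_x(\xi))$. For $v\in B(x,1/2)$ and $|\xi|\le\varrho$, its second derivatives in $(v,\xi)$ are bounded. Let $u\in A_i$ and $\xi=\xi_x(\alpha_0(u))$. For almost every such $u$, \eqref{dual} gives $\phi_0(\xi)=w_0(u)+l_u(\xi)$ and $\nabla\phi_0(\xi)=\nabla l_u(\xi)$. For $v\in B(u,1/4)$ it also gives
\begin{align*}
\phi_1(T\xi)&\ge w_1(v)+l_v(\xi+\vartheta)\\
&\ge w_1(v)+l_v(\xi)+\nabla l_u(\xi)\cdot\vartheta-|v-u|^2-C|\vartheta|^2 .
\end{align*}
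Taking the supremum over $v$, we see that the integrand in \eqref{step1} is at least $\psi(u)+D(u)+(c\theta^{-2}-C)|\vartheta|^2$. Fix $\theta$ so that $c\theta^{-2}\ge C$. Since $\alpha_0$ pushes $\mu_i^{-1}M_0|_{A_i}$ to $\nu_0$, the claim follows.

\medskip\noindent
{\bf Step 2}: We have
\begin{equation}\label{energy}
\mathcal E:=\int D\,d\sigma+r^{m-2}\sum_is_i^2\le C\int\psi^2d\sigma+C\mathcal R,
\end{equation}
where
\[
\mathcal R=\eps^{-2}\int_{\Omega_X}(\phi_1-\phi_0)^2\max\{h_0^p,h_1^p\}f\,d\sigma .
\]

Indeed, $e^a-1-a\ge c\min\{a^2,|a|\}$ and $|s_i|\le Cr^2$. So Step 1 gives
\[
\pi_i(K_1)-\pi_i(K_0)\ge\eps^2\mu_i\big(e^{s_i/\eps^2}-1\big)\ge\mu_is_i+cr^{m-2}s_i^2 .
\]
By Taylor's formula, \eqref{euler} and \eqref{gap}, the difference of the tails is
\begin{align*}
\eps^2\int_{\Omega_X}(h_1^p-h_0^p)f\,d\sigma&\le-\int_{\Omega_X}(\phi_1-\phi_0)\,dG_{K_0}+\mathcal R\\
&\le-\int_{\alpha_0^{-1}(\Omega_X)}(\psi+D)\,dM_0+\mathcal R .
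\end{align*}
Insert these two estimates and \eqref{semi} into $\F(K_1,X,t)-\F(K_0,X,t)=0$. The terms $\int\psi\,dM_0$ cancel, and \eqref{energy} remains.

\medskip\noindent
{\bf Step 3}: Let $Q_i$ be the image under $y_{x_i}$ of a cube of side $8Lr$ centered at $0$, and take averages in the chart. Then
\begin{equation}\label{S}
\mathcal S:=r^m\sum_i\Big(\fint_{Q_i}|\psi|^{2k}\Big)^{1/k}\le Cr^2\mathcal E .
\end{equation}

The sets $Q_i\supset B(x_i,3Lr)$ cover $\Sp$ with bounded overlap, by Lemma \ref{net}. On $Q_i$,
\[
-w_j(\zeta)=\max_{y\in B(x_i,1/4)}\big[\log(y_{x_i}(\zeta)\cdot y)-\phi_j(y)\big].
\]
The $\zeta$-Hessians of the functions in brackets are bounded by an absolute constant $C_1\ge2$. So $a=C_1|\zeta|^2-w_0$ and $b=C_1|\zeta|^2-w_1$ are convex and $Cr$-Lipschitz, and $a-b=\psi$.

Let $u,v\in Q_i$ have coordinates $\zeta,\zeta'$, and let $y=\alpha_0(u)$. Taylor's formula gives
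\[
\log\frac{v\cdot y}{u\cdot y}-|v-u|^2\ge-\nabla w_0(\zeta)\cdot(\zeta'-\zeta)-C_1|\zeta'-\zeta|^2 .
\]
Thus the function $\mathsf D$ of Lemma \ref{sobolev} is at most $D$. With $\bar\psi_i=\fint_{Q_i}\psi$, that lemma yields
\[
\Big(\fint_{Q_i}|\psi-\bar\psi_i|^{2k}\Big)^{1/k}\le Cr^2\fint_{Q_i}D .
\]
Moreover, $\bar\psi_i=s_i-\mu_i^{-1}\int_{A_i}(\psi-\bar\psi_i+D)\,dM_0$. Since $\mu_i\ge cr^m$ and $D\le Cr^2$, it follows that $\bar\psi_i^2\le Cs_i^2+Cr^2\fint_{Q_i}D$. Summing over $i$ proves \eqref{S}.

\medskip\noindent
{\bf Step 4}: $\mathcal R\le\eps^{-2}\lambda^Ce^{-c\lambda}\mathcal S$.

By \eqref{dual}, $\psi\circ\alpha_0^*\le\phi_1-\phi_0\le\psi\circ\alpha_1^*$ almost everywhere. By \eqref{close}, $\max\{h_0^p,h_1^p\}\le\lambda^Ch_j^{p(1-\eta)}$ for both $j=0$ and $j=1$. With $\Omega_i=\Omega_X\cap B(x_i,Lr)$ we therefore have
\[
\mathcal R\le\eps^{-2}\lambda^C\sum_{j=0,1}\sum_i\int_{\Omega_i}(\psi\circ\alpha_j^*)^2h_j^{p(1-\eta)}f\,d\sigma .
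\]
Note that $1-\eta=\frac1k+\frac1{2n}$ and $\frac1k+\frac1n=1$. By H\"older's inequality, the last integral is at most
\[
\Big(\int_{\Omega_i}|\psi\circ\alpha_j^*|^{2k}h_j^pf\,d\sigma\Big)^{1/k}\Big(\int_{\Omega_i}h_j^{p/2}f\,d\sigma\Big)^{1/n}.
\]
By \eqref{euler} for $K_j$, the first factor is at most $(\int_{Q_i}|\psi|^{2k}dM_j)^{1/k}$. By \eqref{decay}, the second is at most $Cr^{m/n}e^{-c\lambda}$. This proves the claim.

\medskip
Since $\int\psi^2d\sigma\le C\mathcal S$, Steps 2--4 give
\[
\mathcal S\le C\big(r^2+\lambda^{C+2}e^{-c\lambda}\big)\mathcal S .
\]
By \eqref{range} the factor is less than one. Hence $\psi=0$ and $K_0=K_1$.
\end{proof}

\begin{proposition}\label{critical}
The maximizer $K$ satisfies \eqref{weak}.
\end{proposition}

\begin{proof}
By \eqref{euler}, it suffices to show that $\mu_i=Z(K,x_i)$ and $b(K,x_i)=0$ for all $i$.

Let $(X_s,t_s)$, $s\ge0$, be an admissible path starting at $(X,t)$, along which one $t_i$ varies linearly or one $x_i$ is rotated. For small $s$ the derivative $\partial_s\F(K',X_s,t_s)$ exists and is jointly continuous in $s$ and $K'\in\CC$. Indeed, the caps stay disjoint, and the derivative falls only on the domains of integration and on the smooth weight, not on $h_{K'}^pf$.

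Let $K_s$ maximize $\F(\cdot,X_s,t_s)$. By Proposition \ref{unique} and compactness, $K_s\to K$ as $s\to0$. Since
\[
0\le R(X_s,t_s)-R(X,t)\le\F(K_s,X_s,t_s)-\F(K_s,X,t),
\]
we conclude that
\begin{equation}\label{danskin}
\partial_s\F(K,X_s,t_s)|_{s=0}\ge0 .
\end{equation}

We have $\partial_{t_i}\F=2\eps^2(1-\mu_i/t_i)$. By Lemma \ref{EL}, this is negative if $t_i=r^m/\lambda$ and positive if $t_i=\lambda r^m$. Both cases contradict \eqref{danskin}. So $t_i$ is an interior point and the derivative vanishes. That is, $t_i=\mu_i=Z(K,x_i)$.

Now write $x=x_i$, $Z=Z(K,x)$, $\nu=\nu_{K,x}$ and $h=h_K$. Suppose that $b=b(K,x)\ne0$. Rotate $x$ in the plane spanned by $x$ and $v=b/|b|$. The generating vector field $Y$ on $\Sp$ has $|Y|\le1$, and in the chart at $x$ it is $v+(v\cdot\xi)\xi$. Apply \eqref{danskin} to both senses of rotation. Since $t_i=Z$, we obtain
\[
|b|\int_{\Delta_x}\big(1+(v\cdot\xi)^2\big)e^{b\cdot\xi}h^pf\,d\sigma=\int_{\partial\Delta_x}\big(e^{b\cdot\xi}-1\big)h^pf\;Y\cdot\mathbf n\,d\mathcal H^{m-1},
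\]
where $\mathbf n$ is the outer conormal. As $|e^{b\cdot\xi}-1|\le|b|\varrho\max\{1,e^{b\cdot\xi}\}$, this gives
\[
cr^m\le Z\le C\varrho^m\max_{\partial\Delta_x}\big(\max\{1,e^{b\cdot\xi}\}h^p\big).
\]
Recall that $\varrho\le r/\lambda$ and that $h^p\le e^{-c\lambda}$ on $\partial\Delta_x$. So $e^{b\cdot\xi}h^p\ge1$ at some boundary point $\xi_0$. Let $g$ be the density of $Z\nu$ in the chart. Then
\begin{equation}\label{xi0}
g(\xi_0)\ge c,\qquad b\cdot\xi_0\ge c\lambda .
\end{equation}

On the other hand, $\int e^{-b\cdot\xi}d\nu=Z^{-1}\int_{\Delta_x}h^pf\,d\sigma\le\lambda^C$ by \eqref{decay}. By Jensen's inequality, the negative part of $b\cdot\xi$ has mean at most $\log(1+\lambda^C)$. Since $b\cdot\xi$ has mean zero,
\begin{equation}\label{moment}
\int|b\cdot\xi|\,d\nu\le C_2\log\lambda .
\end{equation}
So the set $E=\{|\xi|\le\varrho:|b\cdot\xi|\le2C_2\log\lambda\}$ has $\nu(E)\ge\frac12$, and $g\le\lambda^C$ on $E$. Put $s=1/\log\lambda$. By Lemma \ref{Z} and \eqref{xi0}, for $\xi\in E$,
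\[
g((1-s)\xi+s\xi_0)\ge c\,g(\xi)^{1-s}g(\xi_0)^s\ge c\,g(\xi).
\]
Hence $E'=(1-s)E+s\xi_0$ has $\nu(E')\ge c$. But $b\cdot\xi\ge c\lambda/\log\lambda-2C_2\log\lambda$ on $E'$. For large $\lambda$ this contradicts \eqref{moment}. Thus $b=0$.
\end{proof}

\section{Proof of Theorem \ref{A} and Theorem \ref{B}}

\begin{proof}[Proof of Theorem \ref{B}]
Take $N_0=\lceil r_0^{-m}\rceil$ and $c_0=\lambda_0^{-m}$, so that \eqref{range} holds. By Proposition \ref{critical} and Lemma \ref{reg}, the maximizer $K$ gives a solution with the stated regularity. Property (i) is Lemma \ref{net}. By Lemma \ref{chord}, the surface area measure of $K$ is comparable to $G_K=h_K^pf\sigma$, and its density is the reciprocal of the Gauss curvature. So (ii) and (iii) follow from Lemma \ref{EL} and \eqref{decay}.
\end{proof}

For bounded $|p|$, Theorem \ref{A} asks only for one solution. We obtain it from the topological argument of \cite{GLW}, using Brouwer's theorem as in \cite{CLL}. We replace the curvature flow by an elementary deformation, which works for all $q\ge1$.

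\begin{lemma}\label{one}
If $p<-n-q+1$, then \eqref{weak} has a solution in $\Ko$.
\end{lemma}

\begin{proof}
Here constants may depend on $p$. We first show that the sublevel sets of $\J$ in $\Ko$ are compact. Let $\delta=\min h_K$. Every hyperplane projection of $K$ has area at most $n\Vol(K)/\delta$. Jensen's inequality for parallel chords then gives $I_q(K)\ge c\delta^{q-1}\Vol(K)$.

The polar body $K^\circ\subset\delta^{-1}B^n$ contains a point $z_0$ of norm $1/\delta$. On $\frac34z_0+\frac14K^\circ\subset K^\circ$ we have $|z|\ge1/(2\delta)$. Hence
\[
\int h_K^p\,d\sigma=|p|\int_{K^\circ}|z|^{-p-n}dz\ge c\delta^{p+n}\Vol(K^\circ).
\]
Since $\Vol(K)\Vol(K^\circ)\ge c(n)$, we get $\J(K)^2\ge c\delta^{p+n+q-1}$. So an upper bound for $\J$ bounds $\delta$ from below. It then bounds the volume, and hence the diameter, from above. This proves compactness.

Let $E(K)$ be the ellipsoid of least volume containing $K$. It depends continuously on $K$. If $E(K)=B^n$, then $\frac1nB^n\subset K\subset B^n$, so $\J(K)\le A_0$ for a fixed $A_0$. Put $\Sigma=\{\J\le A_0+1\}$.

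Suppose that \eqref{weak} has no solution. By weak continuity and a partition of unity, there is a continuous map $K\mapsto g_K$ from $\Sigma$ to $C(\Sp)$ with $\int g_K\,d(G_K-h_K^pf\sigma)>0$. Let $K^s=[h_Ke^{sg_K}]$. By \eqref{var} and compactness, there are $s_0,c>0$ such that, for $K\in\Sigma$ and $0\le s\le s_0$,
\[
\J(K^s)-\J(K)\ge\int_0^s\Big(\int g_K\,dG_{K^a}-\int g_Ke^{pag_K}h_K^pf\,d\sigma\Big)da\ge cs .
\]
For $K\in\Sigma$ define $\Theta(K)=K^s$ with $s=s_0\min\{1,A_0+1-\J(K)\}$. Outside $\Sigma$ let $\Theta$ be the identity. Then $\Theta:\Ko\to\Ko$ is continuous, and some iterate $\Theta^j$ takes all its values in $\{\J>A_0\}$.

The ellipsoids in $\Ko$ are the sets $e^A(B^n+z)$ with $A$ symmetric and $|z|<1$, so they form a space homeomorphic to a Euclidean space. On this space $E\circ\Theta^j$ is a continuous self-map which is the identity outside a compact set. By Brouwer's theorem it is onto. But it omits $B^n$, a contradiction.
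\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $K$ be the body of Theorem \ref{B} for a given $N$. Let $\Gamma_K\subset\Sp$ be the set of normals at which its Gauss curvature is at most $1$. By (iii), $\Gamma_K$ is covered by the $N$ caps $B(x_i,\eps)$.

Decrease $c_0$ if necessary, so that $r/\eps$ is large. Then the area in (ii) exceeds $\sigma(B(x_i,\eps))$, so $\Gamma_K$ meets each of these caps. By (i), no cap of radius $\eps$ meets two of them. Thus $N$ is the least number of caps of radius $\eps$ needed to cover $\Gamma_K$. This number is invariant under isometries of $\R^n$, so different values of $N$ give non-congruent bodies.

Together with Lemmas \ref{one} and \ref{reg}, this shows that the number of pairwise non-congruent solutions is at least
\[
\max\big\{1,\;c_0|p|^{\frac{n-1}2}-N_0\big\}\ge\max\Big\{1,\;\frac{c_0}{N_0+1}|p|^{\frac{n-1}2}\Big\}.\qedhere
\]
\end{proof}

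\end{document}
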